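# Structural Axioms and Implicit Complexity: A Classification of Light Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of every logic obtained from second order affine logic with type fixpoints by adding finitely many modalities and an arbitrary set of structural axioms. This family contains Elementary, Light and Soft Affine Logic. Each of its members is either inconsistent and Turing complete, or has a finite *height*, defined by the provability of a few simple formulae. Height 0 gives polynomial time, height 1 elementary time, and height 2 primitive recursion. Greater heights give explicit levels of the multiply recursive hierarchy, and all heights occur. In particular, polytime soundness is equivalent to the unprovability of two schemes. It is preserved when logics with disjoint modalities are combined, and for finitely many axioms it is decidable in polynomial time. All upper bounds come from one assignment of ordinal weights, computed from the axioms.

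## 1 Introduction

Light logics control complexity by withholding some laws of the exponential modality. Elementary Affine Logic (EAL) keeps contraction and monoidality [10, 12]. Light Affine Logic (LAL) gives these two laws to different modalities [1, 12]. Soft Affine Logic (SAL) trades contraction for multiplexing [4, 15]. Dal Lago and Hofmann [8] called for a unified treatment of such systems, and derived the three soundness theorems from one realizability construction. Their method needs a new resource monoid for each logic, and gives no information when none is found. It thus leaves open which laws yield polynomial time, and which other classes can arise.

We answer both questions for all axioms of the form
$$a_1X_1,\dots,a_kX_k\vdash\Phi(X_1,\dots,X_k),$$
where each $a_i$ is a modality or is absent, and $\Phi$ is built from tensors and modalities. Contraction, dereliction, digging, monoidality, multiplexing and coercions all have this form. As is common for light logics, types may be recursive, so that termination depends on the modal laws alone.

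Such a logic turns out to be inconsistent exactly when it proves a formula $aX\multimap X\otimes aX$. Otherwise, consider the following sequence of formulae, which we call the *ladder*:
$$a_1X\multimap a_1(X\otimes X),\quad a_1X\multimap X,\quad a_2X\multimap a_2a_1X,\quad a_2X\multimap X,\quad a_3X\multimap a_3a_2X,\quad\dots$$
The *height* of the logic is the length of the longest initial segment that is provable for some choice of modalities $a_1,a_2,\dots$. We show that it is finite and determines the complexity class of the logic (Theorem 3). Here $\mathscr F_\alpha$ is the extended Grzegorczyk hierarchy.

| Height | Class |
|---|---|
| $0$ | polynomial time |
| $1$ | elementary time |
| $2$ | primitive recursive time |
| $3$ | time bounded by an iterate of Ackermann's function |
| $2k$, $k\ge1$ | $\bigcup_{\alpha<\omega^k}\mathscr F_\alpha$ |
| $2k+1$, $k\ge1$ | $\mathscr F_{\omega^k}$ |

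LAL and SAL have height 0, and EAL has height 1. No logic of the family lies strictly between them. To our knowledge the logics of greater height are new. For instance, adding $!X\multimap\,!(X\otimes X)$ to SAL gives a consistent logic for the primitive recursive predicates.

Section 2 defines the logics and their evaluation. Section 3 isolates the relevant patterns in a set of axioms, and Section 4 turns them into weights. Sections 5 and 6 prove the upper bounds, Section 7 the lower bounds, and Section 8 the classification.

**Related Work.** The closest work is that of Roversi and Vercelli [18, 21], who give a local criterion for polytime soundness in a family of multimodal systems. Those systems are stratified, so they have neither dereliction nor digging. Our test on splitting and merging is the counterpart of their criterion. Families of exponentials go back to Danos, Joinet and Schellinx [11]. Bauer and Laurent [6] prove cut elimination for a parametric system of exponential rules, and Perrinel [17] gives sufficient conditions for polynomial bounds by path analysis. The law $!A\multimap A\otimes{!A}$ underlies Mazza's parsimonious calculus [16]. Other classes have been reached by other means: primitive recursion by restricting reduction [9], and the levels of the exponential hierarchy by fixing a type inside EAL [2].

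From [8] we take the idea of measuring programs in an ordered commutative monoid on which the modalities act, although we use it syntactically. Multiplying the weight of a box by a bound on its number of copies is Lafont's idea [15]. The use of maxima and sums in Section 5 follows the treatment of $!$ and $\S$ in [8, 12].

## 2 Structural Logics

Let $\Sigma$ be a finite set of modalities. Formulae are given by
$$A::=X\mid A\multimap A\mid A\otimes A\mid\forall X.A\mid\mu X.A\mid aA\qquad(a\in\Sigma).$$
We write $uA$ for a word $u\in\Sigma^*$, so that $\varepsilon A=A$. A *shape* is a formula built from atoms by tensors and modalities. A *structural axiom* is a sequent
$$\rho:\quad a_1X_1,\dots,a_kX_k\vdash\Phi,$$
where $a_i\in\Sigma\cup\{\varepsilon\}$ and $\Phi$ is a shape over the distinct atoms $X_1,\dots,X_k$. Each atom may occur any number of times in $\Phi$.

A *structural logic* $L$ is given by $\Sigma$ and a possibly infinite set of structural axioms. It extends second order intuitionistic multiplicative affine logic with all instances of these axioms, with the folding and unfolding of arbitrary fixpoints $\mu X.A$, and with two promotion rules for each $a\in\Sigma$:
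$$\frac{\vdash A}{\vdash aA}\qquad\qquad\frac{A\vdash B}{aA\vdash aB}$$
It is *consistent* if some formula is unprovable. The usual systems have the following axioms.

- EAL: $\;!X\vdash{!X}\otimes{!X}\;$ and $\;!X,!Y\vdash{!(X\otimes Y)}$.
- LAL: $\;!X\vdash{!X}\otimes{!X}$, $\;!X\vdash\S X\;$ and $\;\S X,\S Y\vdash\S(X\otimes Y)$.
- SAL: $\;!X,!Y\vdash{!(X\otimes Y)}\;$ and all the sequents $\;!X\vdash X\otimes\dots\otimes X$.

### 2.1 A Computational Model

Proofs are written as terms:
$$t::=x\mid\lambda x.t\mid t\,t\mid\langle t,t\rangle\mid\mathsf{let}\ \langle x,y\rangle=t\ \mathsf{in}\ t\mid a[t]\mid\mathsf{map}_a[t](t)\mid\rho(t,\dots,t).$$
Each variable is used at most once, and terms between square brackets are closed. We call $a[t]$ a *box*. The rules for $\forall$ and $\mu$ leave terms unchanged. The last three constructs are typed by
$$\frac{\vdash t:A}{\vdash a[t]:aA}\qquad\frac{\vdash t:A\multimap B\quad\Gamma\vdash s:aA}{\Gamma\vdash\mathsf{map}_a[t](s):aB}\qquad\frac{\Gamma_i\vdash s_i:a_iA_i\quad(1\le i\le k)}{\Gamma_1,\dots,\Gamma_k\vdash\rho(\vec s\,):\Phi(\vec A)}$$
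We put $\varepsilon[t]=t$, $\mathsf{map}_\varepsilon[t](s)=t\,s$ and $\mathsf{map}_{au}[t](s)=\mathsf{map}_a[\lambda x.\mathsf{map}_u[t](x)](s)$. For closed $\vec s$, the term $\Phi(\vec s\,)$ is built from pairs and boxes following the shape $\Phi$. To observe results we also use inert constants $\star,\star_0,\star_1$ of a fixed atomic type $o$, which is never bound. They are not part of the logic.

The reduction rules are
$$\begin{aligned}(\lambda x.t)\,s&\to t\{s/x\},&\mathsf{let}\ \langle x,y\rangle=\langle s,s'\rangle\ \mathsf{in}\ t&\to t\{s/x,s'/y\},\\ \mathsf{map}_a[t](a[s])&\to a[t\,s],&\rho(a_1[s_1],\dots,a_k[s_k])&\to\Phi(s_1,\dots,s_k).\end{aligned}$$
We apply them to closed terms by call-by-name. Evaluation enters only the function of an application, the scrutinee of a $\mathsf{let}$, the argument of a $\mathsf{map}$, and the leftmost argument of $\rho$ that has $a_i\ne\varepsilon$ and is not yet a box. In particular, no bracket encloses the redex.

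The *erasure* $t^-$ is the underlying pure λ-term. Pairs are Church-encoded, constants become variables, $a[t]^-=t^-$, and $\mathsf{map}_a[t](s)^-=t^-s^-$. An axiom becomes the function that builds the nested tuple described by $\Phi$.

**Lemma 1 (Type Soundness).** *Reduction preserves types, and preserves erasures up to β-conversion. A closed irreducible term of type $aA$, $A\otimes B$, $A\multimap B$ or $o$ is, respectively, a box $a[t]$, a pair, an abstraction or a constant.*

*Proof.* The standard argument for System F with products and recursive types applies. In the two new reduction rules, inversion gives the types of the contents of the boxes. Since these contents are closed, they can be copied and boxed again, which types the right-hand sides. The claim on erasures is checked rule by rule. ∎

The size $|t|$ counts each occurrence of an axiom with the size of its sequent. The *depth* of $t$ is the largest nesting of brackets in $t$, or of modalities in an axiom of $t$.

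A closed term of type $uo$ is evaluated in $|u|+1$ *rounds*. A round reduces the term as far as possible. If the result is a box, the next round starts from its content.

**Lemma 2.** *A Turing machine can perform the first $r$ steps of this evaluation of $t$ in time polynomial in $|t|+|u|+r$.*

*Proof.* Store terms as a directed acyclic graph, and the evaluation context as a stack. Only closed terms are substituted, so the path from a binder to its variable never becomes longer than $|t|$. A substitution copies just that path. The other two rules allocate $O(|t|)$ nodes and share the contents of boxes. The next redex is found by descending along one path of the graph. ∎

### 2.2 Complexity Classes

Let $\mathit{Bool}=\forall X.X\multimap X\multimap X$. A closed proof $t:u\,\mathit{Bool}$ *accepts* if $t^-xy=_\beta x$ for distinct variables $x,y$.

**Definition 1.** The class $\mathcal C(L)$ consists of the languages $\{\xi\in\{0,1\}^*: t_\xi\text{ accepts}\}$, where $(t_\xi)$ is a logspace computable family of closed proofs of bounded depth, all of the same type $u\,\mathit{Bool}$.

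This covers a fixed program applied to its input under any logspace encoding of bounded depth, which is the setting of the usual soundness theorems. We call $L$ *polytime sound* if $\mathcal C(L)\subseteq\mathsf P$.

The fast-growing functions below $\omega^\omega$ are defined by
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_{\alpha+\omega^{j}}(x)=F_{\alpha+\omega^{j-1}(x+1)}(x),$$
where in the last clause $j\ge1$ and $\alpha$ is a multiple of $\omega^j$. They are increasing and satisfy $F_\alpha(x)>x$. For $\alpha\ge2$, the class $\mathscr F_\alpha$ consists of the functions computable in time bounded by a fixed iterate of $F_\alpha$. It is closed under composition, and its members are eventually below $F_\beta$ whenever $\beta>\alpha$ [20, Section 2.2].

Let $\mathcal K_0=\mathsf P$, and let $\mathcal K_1$ be the class of elementary predicates. For $k\ge1$, let $\mathcal K_{2k}$ consist of the predicates in $\bigcup_{\alpha<\omega^k}\mathscr F_\alpha$, and $\mathcal K_{2k+1}$ of those in $\mathscr F_{\omega^k}$. By the time hierarchy theorem, these classes increase strictly.

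We need one result on ordinals, which follows from [19, Theorem 3.3] and [20, Section 4.1]. The norm $N\beta$ is the largest coefficient occurring hereditarily in the Cantor normal form of $\beta$.

**Fact 1.** *Let $\alpha<\omega^\omega$ and $g(x)=2^{2^x}$. There is $f\in\mathscr F_{3+\alpha}$ such that every sequence $\omega^\alpha>\beta_0>\beta_1>\cdots$ with $N\beta_i\le g^i(x)$ has length at most $f(x)$.*

## 3 Patterns in the Axioms

A *production* of $a\in\Sigma\cup\{\varepsilon\}$ is an axiom together with one of its premises $aX_i$. A *branch* of the production is a path from the root of $\Phi$ to a leaf $X_i$. We read it as a word of modalities, outermost first. Different paths count as different branches, even if they carry the same word.

- The *open* modalities form the least set such that $a$ is open whenever it has a branch, possibly empty, of open modalities. We also declare $\varepsilon$ open. The other modalities are *sealed*. A word or path is open if all its modalities are. Thus a sealed modality has no open branch.
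- Let $\ge$ be the least preorder on $\Sigma\cup\{\varepsilon\}$ such that $a\ge b$ whenever $a$ has a branch $ubv$ with $b\in\Sigma$ and $u,v$ open. Its equivalence classes are called *classes*. If $a\ge b$ and $b$ is open, so is $a$. Hence each class is open or sealed as a whole.
- We call $a$ *heavy* if $a\ge a'$ for some $a'$ having a production with two open branches. We call $a$ *linear* if it is open and not heavy.
- A *return* in a production of $a$ is a node $b$ on a branch $ubv$, where $u,v$ are open and $b$ is in the class of $a$. The path $u$ is the *stem* of the return, and the paths $v$ arising in this way are its *tails*.

**Definition 2.**

1. $L$ has a *loop* if $\varepsilon$ is heavy, or if a production of an open modality has a return that has a heavy modality in its stem or is avoided by an open branch.
2. A sealed class *splits* if a production of one of its members has two returns, or a return with a heavy modality in its stem. It *merges* if some node labelled in the class is a return for two premises of one axiom.
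3. A modality is *doubling* if one of its productions has a return with two tails or with a heavy modality in a tail, or if its class both splits and merges.
4. For open $e$, we write $a\succ e$ if a tail in a production of $a$ contains some $b\ge e$.

For shapes $\Phi,\Psi$ in one atom, write $\Phi\Rightarrow\Psi$ if there is a closed proof $t:\Phi\multimap\Psi$ with $t^-\,\Phi(\star)^-=_\beta\Psi(\star)^-$. This is a preorder. It is closed under substitution of shapes and, using $\mathsf{map}$ and $\mathsf{let}$, under shape contexts.

**Lemma 3 (Basic Maps).**

1. *If $a$ is open then $aX\Rightarrow X$. If $a\ge b$ then $aX\Rightarrow bX$. If $a$ is heavy then $aX\Rightarrow X\otimes X$.*
2. *If $L$ has a loop then $aX\Rightarrow X\otimes aX$ for some $a\in\Sigma\cup\{\varepsilon\}$.*
3. *If $a$ is doubling then $aX\Rightarrow a(X\otimes X)$.*
4. *If $a\succ e$ then $aX\Rightarrow aeX$.*

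*Proof.* Given a production of $a$, feed the terms $a_j[\lambda x.x]$ to the other premises and discard unwanted parts of the result. This shows $aX\Rightarrow\Phi'$ whenever $\Phi'$ is the part of $\Phi$ spanned by a nonempty set of branches. Item 1 follows by induction along the definitions. Consequently, anywhere in a shape, we may delete an open modality, replace a heavy one by a duplication, and move down along $\ge$.

For item 2, the case of a heavy $\varepsilon$ is immediate. Otherwise keep one branch through the return. A heavy modality in the stem gives $aX\Rightarrow aX\otimes aX\Rightarrow X\otimes aX$. If an open branch avoids the return, keeping it as well gives $aX\Rightarrow X\otimes aX$.

For item 3, two tails or a heavy modality in a tail give the claim directly. If the class of $a$ splits, then $aX\Rightarrow aX\otimes aX$; note that two sealed returns cannot be nested, since stems are open. If it merges, feeding both premises and keeping one tail for each gives $aX\otimes aX\Rightarrow a(X\otimes X)$.

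For item 4, keep the branch through the given tail, and delete everything but the return and $b$. ∎

A *chain* of length $k\ge1$ is a sequence $a_k\succ\dots\succ a_1$ with $a_1$ doubling. All its members except possibly $a_k$ are open. Its *score* is $2k$ if $a_k$ is open, and $2k-1$ otherwise.

**Lemma 4.** *The open members of a chain are heavy. If $L$ has no loop, the members of a chain are distinct.*

*Proof.* An open doubling modality has a production with two open branches or lies above a heavy modality, so it is heavy. If $a\succ e$ and $a$ is open, the witnessing branch is open and $a\ge e$. This proves the first claim.

For the second, it suffices to exclude $e\ge a$ when $a\succ e$, $a$ is open and $e$ is heavy. In that situation the node $b\ge e$ on the tail is itself a return. Its stem contains the original return, whose label is heavy. This is a loop. ∎

From here to the end of Section 6 we assume that $L$ has no loop. Let $h_0$ be the largest score of a chain. The *rank* $\mathrm{rk}(a)$ of an open $a$ is the largest length of a chain $a_k\succ\dots\succ a_1$ with $a_k$ open and $a\ge a_k$. Both numbers are $0$ if there is no such chain. The following properties are immediate from the definitions and Lemma 4.

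- Rank is monotone along $\ge$, and the largest rank is $\lfloor h_0/2\rfloor$.
- Modalities of positive rank are heavy, and those of rank $0$ are not doubling.
- If $a\succ e$ and $\mathrm{rk}(e)\ge1$, then $a$ begins a chain of length $\mathrm{rk}(e)+1$.

## 4 Ordinal Weights

Fix $n\ge2$ and $d\ge1$. We consider terms whose axioms have size at most $n$ and modal depth at most $d$. This property is preserved by reduction.

For $a\in\Sigma$, let $\ell(a)$ be the number of $b\in\Sigma$ with $a\ge b$, and put $D(a)=(d+1)^{\ell(a)}$. Then
$$d\,D(b)+1\le D(a)\quad\text{whenever $b$ is strictly below $a$.}\tag{1}$$

Weights are ordinals, with the natural (commutative) sum $\oplus$. Write $\deg\alpha$ for the leading exponent of $\alpha$, with $\deg0=0$. Each $a\in\Sigma\cup\{\varepsilon\}$ acts by an operator $\hat a$ with $\hat a(0)=0$, defined for $\alpha>0$ as follows.

- If $a$ is sealed, $\hat a(\alpha)=0$.
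- If $a$ is open of rank $0$, $\hat a(\alpha)$ is the natural sum of $w(a)$ copies of $\alpha$. Here $w(a)=1$ for linear $a$, and $w(a)=n^{D(a)}$ for heavy $a$. We put $\delta(a)=0$.
- If $a$ has rank $j\ge1$, $\hat a(\alpha)=\omega^{\deg\alpha+\delta(a)}$, where $\delta(a)=\omega^{j-1}D(a)$.

These operators are monotone and subadditive, and depend only on the class. If $a$ is open then $\hat a(\alpha)\ge\alpha$. For an open word $v=b_1\cdots b_m$ put $\delta(v)=\delta(b_m)+\dots+\delta(b_1)$. If all its ranks are $0$, put $w(v)=\prod_iw(b_i)$. Reading $\otimes$ as $\oplus$ and $a$ as $\hat a$ turns a shape $\Phi$ into a function $\hat\Phi$ on ordinals.

**Lemma 5 (Compatibility).** *For each axiom $a_1X_1,\dots,a_kX_k\vdash\Phi$ under consideration,*
$$\hat\Phi(\alpha_1,\dots,\alpha_k)\le\hat a_1(\alpha_1)\oplus\dots\oplus\hat a_k(\alpha_k).$$

*Proof.* By subadditivity we may assume that only one argument $\alpha=\alpha_i$ is nonzero. Put $a=a_i$, and let $\beta$ be the left-hand side. If the production has no open branch, then $\beta=0$. Otherwise $\deg\beta$ is the maximum of $\deg\alpha+\delta(v)$ over the open branches $v$. If $a$ is linear, there is only one open branch and its modalities are linear, so $\beta=\alpha$. We are left with a heavy $a$, say of rank $j$.

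Suppose first that the production has no return. All modalities on open branches are then strictly below $a$, and have rank at most $j$. There are at most $n$ branches, each with at most $d$ modalities. If $j=0$, then (1) gives $\sum_vw(v)\le w(a)$, as required. If $j\ge1$, it gives $\delta(v)<\delta(a)$ for each open branch. Hence $\deg\beta<\deg\alpha+\delta(a)$, and $\beta<\hat a(\alpha)$.

Suppose now that there is a return. As there is no loop, its stem consists of linear modalities and every open branch passes through it. Thus $\beta=\hat a(\gamma)$, where $\gamma$ is the value of the subtree below the return.

If $j=0$, then $a$ is not doubling. So there is just one tail, its modalities are linear, and $\gamma=\alpha$. If $j\ge1$, every $e$ on a tail $v$ satisfies $a\succ e$, and hence $\mathrm{rk}(e)<j$. Therefore $\delta(v)<\omega^{j-1}$, which gives $\delta(v)+\delta(a)=\delta(a)$. In both cases $\beta=\hat a(\alpha)$. ∎

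The *weight* of a term is $0$ for variables and constants. Otherwise it is given by
$$\begin{aligned}\|\lambda x.t\|&=\|t\|,&\|s\,t\|=\|\mathsf{let}\ \langle x,y\rangle=s\ \mathsf{in}\ t\|&=1\oplus\|s\|\oplus\|t\|,\\ \|\langle s,t\rangle\|&=\|s\|\oplus\|t\|,&\|\rho(s_1,\dots,s_k)\|&=1\oplus\|s_1\|\oplus\dots\oplus\|s_k\|,\\ \|a[t]\|&=\hat a(\|t\|),&\|\mathsf{map}_a[t](s)\|&=1\oplus\hat a(1\oplus\|t\|)\oplus\|s\|.\end{aligned}$$

**Proposition 1.** *Every reduction step strictly decreases the weight.*

*Proof.* Weights are additive outside brackets, so it suffices to compare a redex with its contractum. A variable occurs at most once, and no bracket separates it from its binder. Hence $\|t\{s/x\}\|\le\|t\|\oplus\|s\|$, which settles the first two rules. The third follows from subadditivity, and the fourth from Lemma 5. ∎

**Corollary 1.** *A logic without loops is consistent. If it proves $\Phi\multimap\Psi$, for shapes in one atom, then $\Phi\Rightarrow\Psi$.*

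*Proof.* Every round terminates. By Lemma 1, a closed term of type $o$ reduces to a constant, so $o$ has no proof without constants.

Now let $s:\Psi(o)$ be closed, with $\star$ as its only constant. It reduces to a box, a pair or $\star$, according to $\Psi$. Induction on $\Psi$ gives $s^-=_\beta\Psi(\star)^-$. Apply this to $s=t\,\Phi(\star)$, where $t$ proves $\Phi\multimap\Psi$. ∎

Weights ignore the contents of sealed brackets, which may be released in a later round. Call $\|s\|$ the *load* of a bracket with content $s$. Let $M(t)$ be the maximum of $1$, $\|t\|$, and the loads of the sealed brackets in $t$. Then $M(t')\le M(a[t'])$ for every $a$.

A box is *exposed* if all brackets around it are open. We will use three observations on a reduction step.

- **(a)** The only brackets created are the box of the $\mathsf{map}$ rule and the boxes of $\Phi$ in the axiom rule. All others are copies of earlier brackets, with the same load.
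- **(b)** An exposed copy comes from an exposed box, since a sealed modality has no open branch.
- **(c)** The boxes consumed by the step are exposed. If $a_i$ is open, the argument $a_i[s_i]$ of an axiom has $\|s_i\|$ at most the weight of the whole term.

## 5 Polynomial Time

In this section $h_0=0$. No modality is doubling, all ranks are $0$, and weights are natural numbers. Put $q=2nW^d$, where $W$ is the largest $w(a)$. For fixed $d$, this is polynomial in $n$.

**Proposition 2.** *If a round leads from $t$ to $t'$, then $M(t')\le(q\,M(t))^{|\Sigma|+1}$.*

*Proof.* Put $m=M(t)$. The round has at most $m$ steps, and all its terms have weight at most $m$. Call a sealed box *fresh* if it was created in this round or is a copy of such a box. All other sealed brackets have load at most $m$.

For a sealed class $S$, consider the exposed fresh boxes with modality in $S$.

- If $S$ does not merge, let $\nu_S$ be the largest of their loads.
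- If $S$ merges, it does not split. Let $\nu_S$ be the sum of their loads, each multiplied by $w(u)$, where $u$ is the word of the enclosing brackets.

In both cases $\nu_S$ is initially $0$, and bounds each of the loads. Put $B_S=m(mq)^{|\Sigma|-\ell(S)}$. We prove, by downward induction on classes, that $\nu_S\le mqB_S$ throughout the round. The induction hypothesis shows that exposed boxes of sealed classes strictly above $S$ have load at most $B_S$. It suffices to show that a step raises $\nu_S$ by at most $qB_S$.

Copies do not raise $\nu_S$. For the maximum this follows from (a) and (b). For the sum, only an axiom can duplicate a box or change the word around it. An exposed box inside an argument $a_i[s_i]$ then has its factor $w(a_i)$ replaced by $\sum_vw(v)$, over the open branches $v$. By Lemma 5 this is no larger.

A $\mathsf{map}$ step on a box of $S$ adds at most $m+1$ to its load. If the box was not fresh, its former load was at most $m$. So $\nu_S$ grows by at most $3m\le qB_S$.

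Finally, consider the exposed boxes of $S$ created by an axiom. Their loads are sums of terms $w(v)\|s_i\|$, one for each branch $ubv$ to $X_i$ with $b\in S$ and $u,v$ open. Such a branch shows that $a_i\ge b$. Unless $a_i[s_i]$ is a fresh box with $a_i\in S$, we have $\|s_i\|\le B_S$, by (c) and the induction hypothesis. Even with the factors $w(u)$, all these branches together contribute at most $nW^dB_S\le qB_S$.

On each remaining branch, $b$ is a return. Since $a_i$ is not doubling, $v$ is its only tail and $w(v)=1$.

- If $S$ does not merge, each new box lies on at most one such branch. Its load is therefore at most $\nu_S+qB_S$.
- If $S$ merges, it does not split. Each premise then has at most one return, and $w(u)=1$. These branches contribute at most the sum of the loads of the fresh boxes of $S$ that the step consumes, and that sum is removed from $\nu_S$.

This completes the induction. All exposed sealed boxes thus have load at most $m(mq)^{|\Sigma|}$. By (c), any box created by a step, exposed or not, has load at most $q$ times this bound. ∎

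A term $t$ of size at most $n$ and depth at most $d$ has $M(t)\le q$. A round from $t$ has at most $M(t)$ steps. Iterating Proposition 2 gives:

**Corollary 2.** *Let $h_0=0$, and fix $d$ and $u$. Closed terms of type $uo$ and depth at most $d$ are evaluated in a number of steps polynomial in their size.*

## 6 Beyond Polynomial Time

Let $k=\lfloor h_0/2\rfloor$. If $k=0$, weights are finite. If $k\ge1$, they lie below $\omega^{\omega^k}$, and for even $h_0$ we need a sharper bound.

**Lemma 6.** *Let $h_0=2k\ge2$, and fix $d$ and $u$. There is $\alpha<\omega^k$, independent of $n$, such that all weights in the evaluation of a closed term of type $uo$ and depth at most $d$ lie below $\omega^\alpha$.*

*Proof.* Let $\tau(\beta)$ be the coefficient of $\omega^{k-1}$ in $\deg\beta$. The function $\tau$ is monotone and turns $\oplus$ into maximum. An operator $\hat a$ raises $\tau$ by at most $D(a)$, and does not raise it unless $a$ has rank $k$. Put $p=d(d+1)^{|\Sigma|}$. The initial term satisfies $\tau(M(t))\le p$. We show that each round raises $\tau(M(t))$ by at most $p(|\Sigma|+1)$, which proves the lemma.

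Let $m$ be the value of $\tau(M(t))$ at the start of the round. We claim that the load $\beta$ of an exposed box of a sealed class $S$ always satisfies
$$\tau(\beta)\le m+p\,(|\Sigma|-\ell(S)+1).$$
Proceed by induction on the steps. Copies are covered by (a) and (b). A $\mathsf{map}$ step takes the maximum of the old value and a value at most $m$.

For an exposed box of $S$ created by an axiom, consider each leaf $X_i$ below it along an open path $v$. This leaf contributes at most $\tau(\|s_i\|)+p$. That is within the bound if $a_i$ is open, by (c), or if $a_i$ belongs to a strictly higher sealed class. Otherwise $a_i\in S$ and $v$ is a tail. Then $v$ contains no modality of rank $k$, since $a_i$ would begin a chain of score $2k+1$. So the leaf contributes at most $\tau(\|s_i\|)$, and the claim follows.

Boxes that are not exposed when created exceed the largest of these bounds by at most another $p$. ∎

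**Theorem 1 (Soundness).** *If $L$ has no loop, then $\mathcal C(L)\subseteq\mathcal K_{h_0}$.*

*Proof.* To decide whether $t_\xi:u\,\mathit{Bool}$ accepts, evaluate $\mathsf{map}_u[\lambda y.y\star_1\star_0](t_\xi)$. This term has bounded depth, and its size $n$ is polynomial in $|\xi|$. By Lemma 1, the result is $\star_1$ exactly when $t_\xi$ accepts. By Lemma 2 it suffices to count steps, and Corollary 2 does so for $h_0=0$.

In general there is a constant $K$ such that $N\|t\|\le n^{K|t|}$ for all terms $t$ that arise. Indeed, the coefficients of $\|t\|$ add up to at most $2|t|W^{|t|}$, where $W$ is again the largest $w(a)$, and each exponent is a sum of at most $|t|$ ordinals $\delta(a)$. Moreover, a step multiplies the size by at most $n$. In a round starting from $t$, the $i$-th weight therefore has norm at most $x^{n^i}\le g^i(x)$, where $x=n^{K|t|}$.

If $h_0=1$, the round has at most $x$ steps. Otherwise apply Fact 1, with the ordinal $\alpha$ of Lemma 6 if $h_0=2k$, and with $\alpha=\omega^k$ if $h_0=2k+1$. The length of the round and the size of its result are then bounded by a function of $n+|t|$ in $\mathscr F_{3+\alpha}$. We have $3+\alpha<\omega^k$ in the first case, and $3+\alpha=\omega^k$ in the second. The number of rounds is fixed, and the classes involved are closed under composition. ∎

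**Remark 1.** The same bounds hold for functions whose results are Church lists. Apply the result to boxed inert constants of type $o\multimap o$, one for each bit, and then to $\star$. Whenever the last round reaches such a constant applied to $s$, print the bit and continue with $s$. This also decreases the weight. In particular, we recover the soundness results of [8] for EAL, SAL and LAL.

## 7 Completeness

Write $\mathit{End}\,A=A\multimap A$. We use the standard encoding of a Turing machine by fixpoint types (see [7]). A configuration consists of a state and two Scott lists. These have affine constructors and case analysis, since data needed in several cases can be passed after the case has been selected. This gives a type $\mathit{Conf}$ and closed proofs without modalities
$$\mathit{init}:\mathit{Conf},\qquad\mathit{push}_0,\ \mathit{push}_1,\ \mathit{step}:\mathit{End}\,\mathit{Conf},\qquad\mathit{test}:\mathit{Conf}\multimap\mathit{Bool}\otimes\mathit{Conf}.$$
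The initial configuration on $\xi=\xi_1\cdots\xi_r$ is $\mathit{push}_{\xi_1}(\cdots(\mathit{push}_{\xi_r}\mathit{init}))$. The map $\mathit{step}$ fixes halted configurations. The map $\mathit{test}$ reports whether the state is accepting and gives back the configuration. Let $\mathit{out}$ be its first component.

Writing out polynomially many applications of $\mathit{step}$ shows that $\mathsf P\subseteq\mathcal C(L)$ for every $L$.

### 7.1 Clocks

Suppose that the first $h\ge1$ formulae of the ladder hold in the sense of $\Rightarrow$. Put $a=a_1$, and name the available proofs
$$\mathit{dup}:aX\multimap a(X\otimes X),\qquad\mathit{der}_j:a_jX\multimap X,\qquad\mathit{dig}_j:a_{j+1}X\multimap a_{j+1}a_jX.$$
After erasure, the first acts as the diagonal and the others as the identity. No monoidality is assumed.

Let $\mathit{Nat}=\forall X.\,a\,\mathit{End}\,X\multimap a\,\mathit{End}\,X$. A λ-term $e$ *represents* $m\ge1$ if $e\,f\,x=_\beta f^mx$. A λ-term $G$ *exceeds* $F$ if, whenever $e$ represents $m$, the term $G\,e$ represents a number at least $F(m)$. We apply both notions to proofs through their erasures.

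The proof $\mathit{one}=\lambda f.f$ represents $1$. Represented numbers are doubled by
$$\mathit{dbl}=\lambda z.\lambda f.\,z\,\big(\mathsf{map}_a[\lambda p.\,\mathsf{let}\ \langle g,g'\rangle=p\ \mathsf{in}\ g\circ g'](\mathit{dup}\,f)\big):\mathit{End}\,\mathit{Nat}.$$
A *clock* is a closed proof of some $\mathit{Nat}\multimap u\,\mathit{Nat}$. Clocks can be composed using $\mathsf{map}_u$.

**Lemma 7.** *Every language in $\mathcal K_h$ is decided within a time bound that is eventually below an increasing function exceeded by a clock.*

*Proof.* For $h=1$, the clock $\lambda z.\,\mathsf{map}_a[\lambda g.\,g\,\mathit{one}](z\,a[\mathit{dbl}])$ sends $m$ to $2^m$. Compose it with itself.

Let $h\ge2$. For closed $t:\mathit{End}\,A$, put $\mathit{it}[t](z)=\mathit{der}_1(z\,a[t])$. This iterates $t$ as many times as $z$ prescribes. Iterating $\mathit{dbl}$ on both components of $\langle\mathit{one},\mathit{one}\rangle$ gives a proof $\mathit{cp}:\mathit{Nat}\multimap\mathit{Nat}\otimes\mathit{Nat}$ that sends $m$ to $(2^m,2^m)$.

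With $T=\mathit{End}\,\mathit{Nat}$, define $J_j:a_jT\multimap T$ for $2j\le h$, and $H_j:\mathit{End}(a_{j+1}T)$ for $2j+1\le h$:
$$\begin{aligned}J_1&=\lambda f.\lambda z.\ \mathsf{let}\ \langle x,y\rangle=\mathit{cp}\,z\ \mathsf{in}\ \mathit{der}_1(x\,f)\,y,\\ H_j&=\lambda f.\ \mathsf{map}_{a_{j+1}}[J_j](\mathit{dig}_jf),\\ J_{j+1}&=\lambda f.\lambda z.\ \mathsf{let}\ \langle x,y\rangle=\mathit{cp}\,z\ \mathsf{in}\ \mathit{der}_{j+1}\big(\mathit{it}[H_j](x)\,f\big)\,y.\end{aligned}$$
Observe that $H_j^-G=_\beta J_j^-G$.

We claim that if $G$ exceeds $F_\alpha$, with $\alpha$ a multiple of $\omega^{j-1}$, then $J_j^-G$ exceeds $F_{\alpha+\omega^{j-1}}$. Let $z$ represent $m$, and put $r=2^m\ge m+1$. For $j=1$, the result is at least $F_\alpha^r(r)\ge F_{\alpha+1}(m)$. For $j+1$, apply the induction hypothesis $r$ times. The result is at least
$$F_{\alpha+\omega^{j-1}r}(r)\ge F_{\alpha+\omega^{j-1}r}(r-1)=F_{\alpha+\omega^j}(r-1)\ge F_{\alpha+\omega^j}(m).\tag{2}$$

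If $h=2k$, put $G_0=\mathit{dbl}$ and $G_{i+1}=J_k\,a_k[G_i]$. Then $G_i$ exceeds $F_{\omega^{k-1}i}$, and these indices are cofinal in $\omega^k$.

If $h=2k+1$, put $c=a_{k+1}$ and $R=\lambda f.\,\mathsf{map}_c[\lambda g.\,g\circ\mathit{dbl}](f)$. Consider the clock
$$\lambda z.\ \mathsf{let}\ \langle x,y\rangle=\mathit{cp}\,z\ \mathsf{in}\ \mathsf{map}_c[\lambda g.\,g\,\mathit{one}]\Big(\mathit{it}[R](y)\,\big(\mathit{it}[H_k](x)\,c[\mathit{dbl}]\big)\Big).$$
It applies a term exceeding $F_{\omega^{k-1}r}$ to the number $2^r$. By (2) it exceeds $F_{\omega^k}$. Compose it with itself. ∎

### 7.2 Representing Predicates

Let $\mathit{List}=\forall X.\,a(\mathit{End}\,X\otimes\mathit{End}\,X)\multimap a\,\mathit{End}\,X$. A string $\xi$ of length $r$ is encoded by a proof $\bar\xi:\mathit{List}$ that applies $\mathit{dup}$ $r$ times. It then uses one $\mathsf{map}_a$ to select components from $r$ distinct copies of the pair and compose them. Thus
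$$\bar\xi^-\langle f_0,f_1\rangle\,x=_\beta f_{\xi_1}(\cdots(f_{\xi_r}x)).$$
These proofs have bounded depth and are logspace computable.

**Theorem 2 (Completeness).** *If the first $h\ge1$ formulae of the ladder hold in the sense of $\Rightarrow$, then every language in $\mathcal K_h$ is decided by a single proof of some $\mathit{List}\multimap v\,\mathit{Bool}$. In particular, $\mathcal K_h\subseteq\mathcal C(L)$.*

*Proof.* Take a machine for the language, and a clock $C:\mathit{Nat}\multimap u\,\mathit{Nat}$ from Lemma 7. Choose a closed numeral $z_0$, representing a power $m_0$ of two, such that the value of $C$ at $m_02^{|\xi|}$ bounds the running time on every $\xi$.

Put $Z=ua\,\mathit{End}\,\mathit{Conf}$. For $i=0,1$, define $P_i:\mathit{End}\,Z$ and $f_i:\mathit{End}(\mathit{Nat}\otimes\mathit{End}\,Z)$ by
$$P_i=\lambda y.\,\mathsf{map}_{ua}[\lambda g.\,g\circ\mathit{push}_i](y),\qquad f_i=\lambda p.\ \mathsf{let}\ \langle z,k\rangle=p\ \mathsf{in}\ \langle\mathit{dbl}\,z,\ k\circ P_i\rangle.$$
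Next, put
$$E=\lambda f.\ \mathsf{let}\ \langle z,k\rangle=f\langle z_0,\lambda y.y\rangle\ \mathsf{in}\ \mathsf{map}_{ua}[\lambda g.\,\mathit{out}(g\,\mathit{init})]\Big(k\,\big(\mathsf{map}_u[\lambda x.\,x\,a[\mathit{step}]](C\,z)\big)\Big).$$
The required proof is $\lambda l.\,\mathsf{map}_a[E](l\,a[\langle f_0,f_1\rangle])$, of type $\mathit{List}\multimap aua\,\mathit{Bool}$.

Indeed, on input $\bar\xi$ and after erasure, $z$ represents $m_02^{|\xi|}$, and $k$ sends $g$ to $g\circ\mathit{push}_{\xi_1}\circ\dots\circ\mathit{push}_{\xi_r}$. The argument of $k$ iterates $\mathit{step}$ long enough for the machine to halt. ∎

**Proposition 3.** *If $L$ proves some $aX\multimap X\otimes aX$, it is inconsistent. If $aX\Rightarrow X\otimes aX$, then $\mathcal C(L)$ is the class of recursively enumerable languages.*

*Proof.* This is Curry's paradox. Let $s$ prove the formula, and let $F:\mathit{End}\,A$ be closed. The term
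$$\Delta=\lambda z.\ \mathsf{let}\ \langle f,z'\rangle=s\,z\ \mathsf{in}\ F\,(f\,z')$$
has type $\mu X.(aX\multimap A)$, so $Y=\Delta\,a[\Delta]$ has type $A$. Taking the identity for $F$ proves any $A$.

If $s$ witnesses $\Rightarrow$, then $Y^-$ reduces to $F^-Y^-$. Take $A=\mathit{Conf}\multimap\mathit{Bool}$ and
$$F=\lambda f.\lambda x.\ \mathsf{let}\ \langle y,x'\rangle=\mathit{test}\,x\ \mathsf{in}\ y\ \mathit{true}\ (f\,(\mathit{step}\,x')).$$
Apply $Y$ to the initial configuration. If the machine accepts, so does this proof. Otherwise its erasure, applied to two variables, has a reduction with infinitely many leftmost steps, and hence no normal form [5, Section 13.2]. Conversely, β-conversion is recursively enumerable. ∎

## 8 The Classification

**Theorem 3.** *Let $L$ be a structural logic.*

1. *$L$ is inconsistent if and only if it proves $aX\multimap X\otimes aX$ for some $a\in\Sigma\cup\{\varepsilon\}$. In that case $\mathcal C(L)$ is the class of recursively enumerable languages.*
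2. *If $L$ is consistent, its height $h$ is at most $2|\Sigma|$, and $\mathcal C(L)=\mathcal K_h$.*
3. *Every natural number is the height of a consistent logic with finitely many axioms.*
4. *Given finitely many axioms, consistency and height can be determined in polynomial time.*

*Proof.* If $L$ has a loop, Lemma 3 and Proposition 3 show that it proves the formula, is inconsistent, and has the stated class. If it has no loop, it is consistent by Corollary 1, so it proves no such formula by Proposition 3. This gives item 1.

For item 2, $L$ has no loop. Lemma 3 turns a chain of score $h_0$ into proofs of the first $h_0$ formulae of the ladder. Conversely, suppose the first $h'\ge1$ formulae are provable. They hold in the sense of $\Rightarrow$ by Corollary 1. Theorems 1 and 2 give
$$\mathcal K_{h'}\subseteq\mathcal C(L)\subseteq\mathcal K_{h_0},$$
so $h'\le h_0$. Hence $h=h_0$, which is at most $2|\Sigma|$ by Lemma 4. The displayed inclusions, or $\mathsf P\subseteq\mathcal C(L)$ when $h=0$, give $\mathcal C(L)=\mathcal K_h$.

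For item 3, take as axioms the first $h$ formulae of the ladder, with distinct modalities. All classes are singletons and every return is the root of its shape, so there is no loop. There are $\lceil h/2\rceil$ modalities, of which $\lfloor h/2\rfloor$ are open. By Lemma 4 no chain has score above $h$, so the height is $h$.

For item 4, the open modalities form a least fixed point. The preorder and the heavy modalities are then found by graph reachability, and the patterns of Definition 2 by inspecting the axioms. If there is no loop, $h_0$ is obtained from longest paths in the graph of chains, which is acyclic by Lemma 4. ∎

**Corollary 3 (Polytime Soundness).** *A structural logic is polytime sound if and only if it proves neither $aX\multimap X\otimes aX$ nor $aX\multimap a(X\otimes X)$, for any $a\in\Sigma\cup\{\varepsilon\}$. Otherwise its class contains all elementary predicates.*

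**Corollary 4 (Modularity).** *The union of two consistent structural logics with disjoint sets of modalities is consistent, and its height is the larger of their heights.*

*Proof.* The patterns of a modality depend only on the axioms of its own logic, and $\varepsilon$ is heavy in the union only if it is heavy in one of the two. ∎

Thus LAL and SAL can be mixed freely in one polytime language, with their modalities nested in any order. Further examples can be read off Definition 2.

| Logic | Pattern | Class |
|---|---|---|
| LAL with $!X\vdash{!!X}$ and $X\vdash\S X$ | no doubling modality | polynomial time |
| EAL with $!X\vdash{!!X}$ | $!$ is sealed and doubling | elementary time |
| SAL with $!X\vdash{!(X\otimes X)}$ | $!$ is open and doubling | primitive recursive |
| SAL with $!X\vdash{!!X}$ | loop | recursively enumerable |

Finally, the restriction to one modality per premise cannot be dropped from item 4.

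**Proposition 4.** *If premises $uX$ with $u\in\Sigma^*$ are allowed, the consistency of a finitely axiomatized logic is undecidable.*

*Proof.* Consider a finite set $Q$ of semigroup equations and a further equation $u=v$. By [13], no algorithm separates the case where $Q$ implies $u=v$ from the case where some interpretation in a finite semigroup satisfies $Q$ but not $u=v$.

Take as modalities the letters and two new symbols $b,c$. For each equation $u'=v'$ of $Q$, take the axioms $u'X\vdash v'X$ and $v'X\vdash u'X$. Add $X\vdash bucX$ and $bvcX\vdash X\otimes X$. In the first case $X\vdash X\otimes X$ is provable, and the logic is inconsistent.

In the second case, adjoin a unit to obtain a finite monoid. Translate each formula $A$ into a family $(A_m)$ of formulae without modalities, indexed by that monoid. An atom becomes a family of distinct atoms, and $\forall$ binds them all. Tensor and implication act componentwise, and fixpoints are solved by eliminating the variables one at a time. For a letter $a$, put $(aA)_m=A_{ma}$, and put $(bA)_m=A_1$. Let $(cA)_m$ be $\bigotimes_{m'}(A_{m'}\otimes A_{m'})$ if $m$ is the value of $v$, and $\forall Y.Y\multimap Y$ otherwise.

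All components of the axioms are provable, and each rule preserves the provability of all components. The logic without modalities is consistent by Corollary 1, so no atom is provable. ∎

## 9 Conclusion

The complexity of a structural logic is determined by the provability of a few formulae, and can be read off its axioms. Polynomial and elementary time are the first two members of an infinite sequence of classes that exhausts the consistent cases. In particular, no consistent structural logic goes beyond the multiply recursive predicates.

The upper bounds also hold without type fixpoints. Our lower bounds use them to encode configurations and, essentially, in Curry's paradox. We have not determined the strength of logics with a loop when fixpoints are absent. Nor does the classification cover systems that control resources by other means, such as LFPL [14] or linear logic by levels [3].
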